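\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{A duality proof of uniqueness for the\\ 2D Vlasov-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Han-Kwan, Miot, Moussa and Moyano on the uniqueness of weak solutions to the Vlasov-Navier-Stokes system in the plane and on the two-dimensional torus. Two distribution functions are compared by testing them against a solution of the backward Vlasov equation. Only velocity derivatives of the characteristics appear, and these are controlled by $\int_0^T t\|\nabla u(t)\|_\infty\,\dd t$, which is finite for every weak solution. The linear Gronwall lemma then concludes. The proof uses no optimal transport, maximal function or log-Lipschitz estimate, and it needs one power of the velocity less in the decay condition on the initial datum.
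\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov-Navier-Stokes system is a basic model for sprays: a cloud of particles, described by a kinetic equation, exchanges momentum with a viscous incompressible fluid through a drag force. Global weak solutions of finite energy were constructed in \cite{AB,BDGM}, and their large-time behavior on the two-dimensional torus is studied in \cite{DS}.

Uniqueness in two dimensions is due to Han-Kwan, Miot, Moussa and Moyano \cite{HMMM}. Their proof compares the characteristics of two solutions by means of Loeper's functional \cite{Loeper}. It relies on Hardy's maximal function, on the log-Lipschitz estimate of Chemin and Lerner \cite{CL}, on an $L^2_tL^\infty_x$ bound drawn from maximal regularity and a Besov embedding, and on Osgood's lemma. The uniqueness results obtained since then in \cite{Danchin,HMMM3,Li}, in other dimensions or other classes of solutions, build on the same method.

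We show here that none of these tools is needed. The difference of two distribution functions solves a Vlasov equation whose source is a divergence \emph{in the velocity variable}. To estimate it by duality, one therefore differentiates the characteristics in $v$ only. This is much cheaper than differentiating them in $x$, because a unit change of velocity moves a particle by $O(t)$ up to time $t$. The condition $\nabla u\in L^1_tL^\infty_x$, which cannot be expected for square-integrable data, is thus replaced by $t\nabla u\in L^1_tL^\infty_x$, which follows from basic parabolic smoothing.

The separate ingredients have precedents. Estimating a difference of densities in $H^{-1}$ by duality is a known route to uniqueness for fluids with variable density, see Hoff \cite{Hoff}, Danchin and Wang \cite{DW}, and Danchin \cite{DanchinENS}. For the present system, Li \cite{Li} uses dual stability bounds, for fields in $L^1_tW^{1,\infty}_x$, within a convex integration scheme. Dashti and Robinson \cite{DR} replaced the Chemin-Lerner estimate by time-weighted energy estimates in their study of fluid trajectories. Miot \cite{Miot} exploited the second-order structure of the characteristics for the Vlasov-Poisson system. Finally, the kinetic bounds of Lemma~\ref{lem:kin} are obtained essentially as in \cite{HMMM}, and we prove them again. Our contribution is to combine the duality in $v$ with the time weight, which makes the comparison of two arbitrary weak solutions a linear estimate.

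\section{Notations}

Throughout, $\Omega$ is $\R^2$ or $\T^2$; the two cases are treated together. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $H^{-1}$ for the dual of $H^1(\Omega)$, $L^p_TX$ for $L^p(0,T;X)$, and $\iint$ for the integral over $\Omega\times\R^2$. The space $\mathscr D_\dv$ consists of the smooth, compactly supported, divergence-free fields on $\Omega$. Its closures in $L^2$ and $H^1$, which are the subspaces of divergence-free fields, are $L^2_\dv$ and $H^1_\dv$. The dual of $H^1_\dv$ is $H^{-1}_\dv$, and $\PP$ is the Leray projector. The energy space is
\[
E_T:=\mathscr C^0([0,T];L^2_\dv)\cap L^2_TH^1_\dv .
\]
The Sobolev inequalities
\begin{equation}\label{sob}
\|\ffi\|_4^2\le C\|\ffi\|_2\|\ffi\|_{H^1},\qquad \|\ffi\|_\infty+\|\nabla\ffi\|_4\le C\|\ffi\|_{H^2}
\end{equation}
give in particular $E_T\subset L^4_TL^4$ and $L^{4/3}\subset H^{-1}$. We denote by $u^\ep$ the convolution of $u$, in $x$ only, with a standard nonnegative mollifier. For a function $f$ of $(x,v)$ we set
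\[
\rho_f:=\int_{\R^2}f\,\dd v,\qquad j_f:=\int_{\R^2}vf\,\dd v,\qquad m_kf:=\int_{\R^2}|v|^kf\,\dd v,\qquad M_kf:=\iint|v|^kf .
\]
The constant implicit in $\lesssim$ may depend on $T$, on $f_0$ and on the $E_T$ norms of the solutions under study. It never depends on the time variables, on $\ep$ or on a test function.

\section{The Vlasov-Navier-Stokes system and main result}

The unknowns are a velocity field $u(t,x)$ and a distribution function $f(t,x,v)$, with $t\ge0$, $x\in\Omega$ and $v\in\R^2$. They solve
\begin{align}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=j_f-\rho_fu,\qquad \dv\,u=0,\label{NS}\\
\partial_tf+v\cdot\nabla_xf+\dv_v[(u-v)f]&=0,\label{V}
\end{align}
with initial data such that
\begin{equation}\label{data}
u_0\in L^2_\dv,\qquad 0\le f_0\in L^1\cap L^\infty(\Omega\times\R^2),\qquad M_2f_0<\infty .
\end{equation}

\subsection{Comments on the existence of solutions}

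We keep the notion of solution of \cite{HMMM}. It includes no energy inequality, and no sign or second moment condition on $f$.

\begin{defi}\label{def:sol}
A \emph{weak solution} with datum $(u_0,f_0)$ is a pair $(u,f)$ such that, for every $T>0$,
\[
u\in L^\infty_TL^2\cap L^2_TH^1_\dv\cap W^{1,2}(0,T;H^{-1}_\dv),\qquad f\in L^\infty_T(L^1\cap L^\infty(\Omega\times\R^2)),
\]
such that $j_f$ and $\rho_fu$ belong to $L^1_\loc(\R_+\times\Omega)$, and such that
\begin{align*}
\int_0^t\!\!\int_\Omega \Big(u\cdot[\partial_t\psi+u\cdot\nabla\psi+\Delta\psi]+(j_f-\rho_fu)\cdot\psi\Big)&=\langle u(t),\psi(t)\rangle-\int_\Omega u_0\cdot\psi(0),\\
\int_0^\infty\!\!\iint f\,[\partial_t\Phi+v\cdot\nabla_x\Phi+(u-v)\cdot\nabla_v\Phi]&=-\iint f_0\,\Phi(0)
\end{align*}
for all $t\ge0$, $\psi\in\mathscr C^\infty(\R_+;\mathscr D_\dv)$ and $\Phi\in\mathscr C^\infty_c([0,\infty)\times\Omega\times\R^2)$.
\end{defi}

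By the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, such a $u$ belongs to $E_T$. As usual, we take the representative of $f$ that is weakly-$\star$ continuous in time. The weak form of \eqref{V} then holds on each interval $[0,t]$, with the boundary term at time $t$, for all compactly supported $\mathscr C^1$ test functions.

Existence under \eqref{data} is known \cite{BDGM,HMMM}. It plays no role in the proof of uniqueness, but we prove it in Appendix~\ref{app} so that the theorem below is established in full.

\subsection{Main result: uniqueness of weak solutions}

For $R>0$, consider the lower semicontinuous function\footnote{If the supremum is understood as an essential one, set $f_0=0$ outside its Lebesgue points.}
\[
g_R(v):=\sup\{f_0(y,\xi)\,:\,y\in\Omega,\ |\xi-v|<R\}.
\]

\begin{defi}\label{def:adm}
A datum $(u_0,f_0)$ satisfying \eqref{data} is \emph{admissible} if
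\begin{equation}\label{adm}
\int_{\R^2}(1+|v|)\,g_R(v)\,\dd v<\infty\qquad\text{for all }R>0 .
\end{equation}
\end{defi}

\begin{rem}
The hypothesis of \cite{HMMM} is that $(1+|v|^2)g_R(e^tv)$ belongs to $L^\infty_\loc(\R_+;L^1(\R^2))$ for all $R$. After a dilation, this is \eqref{adm} with $|v|^2$ in place of $|v|$. Theorem~\ref{thm:main} therefore contains \cite[Theorem~1]{HMMM}. For instance, \eqref{adm} holds if $f_0\le C(1+|v|)^{-q}$ with $q>3$, whereas $q>4$ is asked there.
\end{rem}

\begin{thm}\label{thm:main}
Let $\Omega=\R^2$ or $\T^2$. For every admissible datum, the system \eqref{NS}--\eqref{V} has exactly one weak solution.
\end{thm}

\subsection{Strategy and outline}

\subsubsection{Strategy of the proof}

We first show that every weak solution satisfies, on $[0,T]$ and for some $R$,
\[
0\le f(t,x,v)\le e^{2t}g_R(e^tv),\qquad \int_0^T\big(\|u\|_\infty+t\|u\|_{H^2}^2+t\|\nabla u\|_\infty\big)\,\dd t<\infty .
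\]
Two solutions are then compared in three steps.
\begin{enumerate}
\item The weighted Lipschitz bound controls the velocity derivatives of the characteristics.
\item By duality, the differences of the densities and of the currents are bounded in $H^{-1}$ by $\int_0^t\|u_1-u_2\|_2$. The bound for the densities carries an extra factor $t$.
\item These bounds are inserted in the usual energy estimate for $u_1-u_2$.
\end{enumerate}

\subsubsection{Outline of the paper}

Section~\ref{sec:tools} recalls the classical facts that we use. The \emph{a priori} estimates are proved in Section~\ref{sec:apriori} and the three steps are carried out in Section~\ref{sec:steps}. Section~\ref{sec:comments} contains two comments, and Appendix~\ref{app} deals with existence.

\section{Proof of Theorem \ref{thm:main}}

We fix an arbitrary $T>0$ and work on $[0,T]$.

\subsection{Some of the main tools}\label{sec:tools}

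\subsubsection{The linear Vlasov equation}

Let $b\in\mathscr C^0([0,T];H^k)$ for all $k$; we call such a field \emph{regular}. Its characteristics $Z(t;s,x,v)=(X,V)(t;s,x,v)$ are defined by
\[
\partial_tX=V,\qquad \partial_tV=b(t,X)-V,\qquad Z(s;s,x,v)=(x,v).
\]
The map $Z(t;s,\cdot)$ is a diffeomorphism with Jacobian $e^{-2(t-s)}$. Since $\partial_t(e^tV)=e^tb(t,X)$,
\begin{equation}\label{shift}
|e^tV(t;s,x,v)-e^sv|\le e^T\|b\|_{L^1_TL^\infty}\qquad\text{for } s,t\in[0,T].
\end{equation}
The push-forward of $f_0$ by $Z(t;0,\cdot)$, namely
\begin{equation}\label{rep}
f^b(t,x,v):=e^{2t}f_0(Z(0;t,x,v)),
\end{equation}
solves \eqref{V} with $b$ in place of $u$. For rough fields we only need the following uniqueness statement.

\begin{thm}[DiPerna-Lions {\cite[Theorem II.2]{DPL}}]\label{thm:DL}
Let $B\in L^1_TW^{1,1}_\loc(\R^N)$ be a vector field such that $\dv\,B\in L^1_TL^\infty$ and $B/(1+|z|)\in L^1_TL^1+L^1_TL^\infty$. Then $\partial_tf+\dv(Bf)=0$ has at most one bounded weak solution with a given initial datum.
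\end{thm}

This applies to $B=(v,u-v)$ on $\R^4$ whenever $u\in E_T$, with $u$ extended periodically if $\Omega=\T^2$. Only the growth condition needs to be checked. The function $|u|/(1+|z|)$, where $z=(x,v)$, is integrable on the set where it exceeds $1$. Indeed, its integral in $v$ over this set is at most $2\pi|u|^2\mathbf 1_{|u|>1+|x|}$, and a point of the torus at which $|u|>1$ has $O(|u|^2)$ lifts $x$ with $|x|<|u|$. In both cases the integral in $z$ is at most $C\|u\|_{L^4(\Omega)}^4$, which is integrable in time.

\subsubsection{Two classical estimates for the fluid}

We say that $u\in E_T$ is a \emph{Leray solution with force} $F\in L^2_TH^{-1}$ if
\[
\partial_tu-\Delta u=\PP(F-u\cdot\nabla u).
\]
Since $u\otimes u\in L^2_TL^2$, all the terms lie in $L^2_TH^{-1}$. If $u_1,u_2$ are Leray solutions with forces $F_1,F_2$, we may thus test the equation for $w:=u_1-u_2$ against $w$. By \eqref{sob},
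\begin{align*}
\frac12\frac{\dd}{\dd t}\|w\|_2^2+\|\nabla w\|_2^2&=\langle F_1-F_2,w\rangle-\int_\Omega(w\cdot\nabla u_2)\cdot w\\
&\le\big(\|F_1-F_2\|_{H^{-1}}+C\|\nabla u_2\|_2\|w\|_2\big)\|w\|_{H^1}.
\end{align*}
Young's inequality gives the estimate of Lions and Prodi \cite{LP}:
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\|w\|_2^2+\|w\|_{H^1}^2\le C(1+\|\nabla u_2\|_2^2)\|w\|_2^2+C\|F_1-F_2\|_{H^{-1}}^2 .
\end{equation}
The second estimate follows from H\"older's inequality against the heat kernel and the boundedness of $\PP$ on $L^p$. For $1<p<\infty$, $k\in\{0,1\}$ and $0<t\le T$,
\begin{equation}\label{heat}
\|\nabla^ke^{t\Delta}\PP\ffi\|_\infty\le C_{p,T}\,t^{-\frac k2-\frac1p}\|\ffi\|_p .
\end{equation}

\subsection{Some \emph{a priori} estimates}\label{sec:apriori}

In this section $(u,f)$ is a weak solution with an admissible datum. We set
\[
F:=j_f-\rho_fu,\qquad G:=F-u\cdot\nabla u .
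\]

\subsubsection{Propagation of moments and of decay}

If $0\le h\le K$ and $\ell\in\{0,1\}$, then $m_\ell h\le\pi Kr^{\ell+2}+r^{\ell-2}m_2h$ for all $r>0$. The choice $r=(m_2h)^{1/4}$ gives the standard bound
\begin{equation}\label{interp}
\|m_0h\|_2^2+\|m_1h\|_{4/3}^{4/3}\le C_K\,M_2h .
\end{equation}

\begin{lem}\label{lem:kin}
We have $f\ge0$, $\rho_f\in L^\infty_TL^2$ and $j_f\in L^\infty_TL^{4/3}$. Moreover, if $e^T\|u\|_{L^1_TL^\infty}<R<\infty$, then
\begin{equation}\label{major}
f(t,x,v)\le e^{2t}g_R(e^tv)\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Let $f^\ep$ be given by \eqref{rep} with $b=u^\ep$, so that $0\le f^\ep\le e^{2T}\|f_0\|_{L^\infty}$. By \eqref{interp}, the moment $M(t):=M_2f^\ep(t)=\iint f_0|V(t;0,\cdot)|^2$ satisfies
\[
M'=2\iint f_0\,V\cdot(u^\ep(X)-V)\le2\int_\Omega|u^\ep|\,m_1f^\ep\lesssim\|u\|_4\,M^{3/4}.
\]
Hence $M$ is bounded on $[0,T]$, uniformly in $\ep$. If $R$ is as in the statement, then \eqref{shift} and \eqref{rep} show that $f^\ep$ satisfies \eqref{major}.

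Since $u^\ep\to u$ in $L^2_TL^2$, any weak-$\star$ cluster point of $(f^\ep)$ is a bounded solution of \eqref{V} with datum $f_0$. It equals $f$ by Theorem~\ref{thm:DL}. So $f$ inherits the sign, the bound on $M_2$ and \eqref{major}. The claims on $\rho_f$ and $j_f$ follow from \eqref{interp}.
\end{proof}

\subsubsection{A time-weighted Lipschitz bound for $u$}

\begin{lem}\label{lem:fluid}
The field $u$ is a Leray solution with force $F$, and $\rho_f$ is bounded. Moreover,
\[
\textnormal{(a)}\ \int_0^T\|u\|_\infty\,\dd t\lesssim1,\qquad
\textnormal{(b)}\ \int_0^Tt\|u\|_{H^2}^2\,\dd t\lesssim1,\qquad
\textnormal{(c)}\ \int_0^Tt\|\nabla u\|_\infty\,\dd t\lesssim1 .
\]
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:kin} and H\"older's inequality,
\[
\|F\|_{4/3}\lesssim1+\|u\|_4,\qquad \|u\cdot\nabla u\|_{4/3}\le\|u\|_4\|\nabla u\|_2 .
\]
So $F\in L^2_TH^{-1}$, $u$ is a Leray solution with force $F$, and $G\in L^1_TL^{4/3}$. Duhamel's formula and \eqref{heat} give
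\[
\|u(t)\|_\infty\lesssim t^{-1/2}\|u_0\|_2+\int_0^t(t-s)^{-3/4}\|G(s)\|_{4/3}\,\dd s,
\]
which is integrable on $(0,T)$. This proves (a). Consequently \eqref{major} holds for some $R$, and \eqref{adm} shows that $\rho_f$ and $j_f$ are bounded. As $j_f\in L^\infty_TL^{4/3}$ and $u\in E_T$, it follows that
\begin{equation}\label{force}
F\in L^2_TL^2\cap L^2_TL^4 .
\end{equation}

(b) For $y\in\R^2$, the translate $u(t,x+y)$ is a Leray solution with force $F(t,x+y)$. The difference $w:=u(\cdot+y)-u$ and the difference of the forces satisfy
\[
\|w\|_2\le|y|\,\|\nabla u\|_2,\qquad \|F(\cdot+y)-F\|_{H^{-1}}\le|y|\,\|F\|_2 .
\]
Multiplying \eqref{energy} by $t$, we get
\[
\frac{\dd}{\dd t}\big(t\|w\|_2^2\big)+t\|w\|_{H^1}^2\lesssim(1+\|\nabla u\|_2^2)\,t\|w\|_2^2+|y|^2\big(\|\nabla u\|_2^2+\|F\|_2^2\big).
\]
By \eqref{force} and Gronwall's lemma, $\int_0^Tt\|w\|_{H^1}^2\,\dd t\lesssim|y|^2$ uniformly in $y$. Dividing by $|y|^2$ and letting $y\to0$ along the axes gives (b).

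(c) The field $tu$ vanishes at $t=0$ and solves $(\partial_t-\Delta)(tu)=\PP(u+tG)$. By \eqref{sob},
\[
\|u+tG\|_4\lesssim\|u\|_4+\|F\|_4+t\|u\|_{H^2}^2,
\]
which is in $L^1(0,T)$ by \eqref{force} and (b). Duhamel's formula and \eqref{heat} now give
\[
t\|\nabla u(t)\|_\infty\lesssim\int_0^t(t-s)^{-3/4}\|u(s)+sG(s)\|_4\,\dd s,
\]
and (c) follows by integrating in $t$.
\end{proof}

\subsection{The proof in three steps}\label{sec:steps}

Let $(u_1,f_1)$ and $(u_2,f_2)$ be two weak solutions with the same admissible datum. We write $\rho_k$, $j_k$, $F_k$ for their densities, currents and drag forces, and $w:=u_1-u_2$. By Lemma~\ref{lem:fluid} we can fix
\[
R:=1+e^T\max_{k=1,2}\|u_k\|_{L^1_TL^\infty},\qquad \Lambda:=\int_0^Tt\|\nabla u_2\|_\infty\,\dd t .
\]
Both $f_k$ then satisfy \eqref{major}. From now on, $Z=(X,V)$ denotes the characteristics of the regular field $b:=u_2^\ep$. Mollification does not increase $\|u_2\|_\infty$ or $\|\nabla u_2\|_\infty$, so the bounds below are uniform in $\ep$.

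\subsubsection{Step 1: velocity derivatives of the characteristics}

\begin{lem}\label{lem:flow}
For $0\le s\le t\le T$, we have $|\nabla_vV(t;s,\cdot)|\le e^\Lambda$ and $|\nabla_vX(t;s,\cdot)|\le t\,e^\Lambda$.
\end{lem}

\begin{proof}
Fix $(s,x,v)$ and set $q(t):=\max_{s\le\tau\le t}|\nabla_vV(\tau)|$, in operator norm. Differentiating the equations of the characteristics gives
\[
\nabla_vX(t)=\int_s^t\nabla_vV(\tau)\,\dd\tau,\qquad
\nabla_vV(t)=e^{s-t}\,\mathrm{Id}+\int_s^te^{\tau-t}\,\nabla b(\tau,X(\tau))\,\nabla_vX(\tau)\,\dd\tau .
\]
The first identity gives $|\nabla_vX(t)|\le t\,q(t)$. The second then gives
\[
q(t)\le1+\int_s^t\tau\|\nabla u_2(\tau)\|_\infty\,q(\tau)\,\dd\tau,
\]
so that $q\le e^\Lambda$ by Gronwall's lemma.
\end{proof}

\subsubsection{Step 2: duality estimate for the Vlasov equation}

\begin{lem}\label{lem:dual}
For a.e.\ $t\in[0,T]$,
\[
\|(\rho_1-\rho_2)(t)\|_{H^{-1}}\lesssim t\int_0^t\|w(s)\|_2\,\dd s,\qquad
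\|(j_1-j_2)(t)\|_{H^{-1}}\lesssim\int_0^t\|w(s)\|_2\,\dd s .
\]
\end{lem}

\begin{proof}
Fix $t$, and let $\psi\in\mathscr C_c^\infty(\Omega\times\R^2)$ and $h\in L^2(\Omega)$ be such that
\begin{equation}\label{test}
t|\nabla_x\psi(x,v)|+|\nabla_v\psi(x,v)|\le(1+|v|)\,h(x).
\end{equation}
We claim that
\begin{equation}\label{claim}
\Big|\iint(f_1-f_2)(t)\,\psi\Big|\lesssim\|h\|_2\int_0^t\|w(s)\|_2\,\dd s .
\end{equation}

For $s\in[0,t]$, let $\Phi(s,x,v):=\psi(Z(t;s,x,v))$. This function is $\mathscr C^1$, compactly supported, and solves
\[
\partial_s\Phi+v\cdot\nabla_x\Phi+(b-v)\cdot\nabla_v\Phi=0,\qquad\Phi(t)=\psi .
\]
We use it as a test function for $f_1$ and for $f_2$, and subtract. The initial terms cancel, leaving
\begin{equation}\label{identity}
\iint(f_1-f_2)(t)\,\psi=\int_0^t\!\!\iint\big[f_1\,(u_1-b)-f_2\,(u_2-b)\big]\cdot\nabla_v\Phi\ \dd s .
\end{equation}
Write $(X,V)$ for $Z(t;s,x,v)$. Lemma~\ref{lem:flow} and \eqref{test} give
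\[
|\nabla_v\Phi(s,x,v)|\le e^\Lambda(1+|V|)\,h(X).
\]
The weight $\mu(v):=(1+|v|)g_{2R}(v)$ is integrable by \eqref{adm}. By \eqref{shift} we have $|e^tV-e^sv|<R$. Hence $g_R(e^sv)$ is bounded by both $g_{2R}(e^sv)$ and $g_{2R}(e^tV)$, while $|V|\le|e^tV|\le|e^sv|+R$. Therefore \eqref{major} implies
\[
(1+|V|)\,f_k(s,x,v)\lesssim\mu(e^sv)^{1/2}\,\mu(e^tV)^{1/2}.
\]
By the Cauchy-Schwarz inequality,
\begin{align*}
\iint f_k\,|u_k-b|\,|\nabla_v\Phi|
&\lesssim\Big(\iint\mu(e^sv)\,|(u_k-b)(s,x)|^2\Big)^{1/2}\Big(\iint\mu(e^tV)\,h(X)^2\Big)^{1/2}\\
&=e^{-2s}\,\|\mu\|_{L^1(\R^2)}\,\|(u_k-b)(s)\|_2\,\|h\|_2 ,
\end{align*}
where the last integral was computed with the change of variables $(x,v)\mapsto(X,V)$. We insert this in \eqref{identity} and let $\ep\to0$. Since $b\to u_2$ in $L^1_TL^2$, we obtain \eqref{claim}.

Now let $\ffi\in\mathscr C_c^\infty(\Omega)$, and let $\theta\in\mathscr C_c^\infty(\R^2;[0,1])$ be equal to $1$ near the origin. For $n\ge1$, condition \eqref{test} holds for the pairs
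\begin{align*}
\psi&=\ffi(x)\,\theta(v/n), & h&=t|\nabla\ffi|+C|\ffi|/n,\\
\psi&=\ffi(x)\,v_i\,\theta(v/n), & h&=T|\nabla\ffi|+C|\ffi|\qquad(i=1,2),
\end{align*}
with $C$ depending only on $\theta$. Letting $n\to\infty$ in \eqref{claim}, by dominated convergence, gives the two estimates.
\end{proof}

\subsubsection{Step 3: end of the proof}

Let $H(t):=\max_{0\le s\le t}\|w(s)\|_2^2$. We have
\[
F_1-F_2=(j_1-j_2)-(\rho_1-\rho_2)\,u_2-\rho_1w .
\]
By \eqref{sob}, $\|u_2\cdot\ffi\|_{H^1}\le C\|u_2\|_{H^2}\|\ffi\|_{H^1}$, so multiplication by $u_2$ has norm at most $C\|u_2\|_{H^2}$ on $H^{-1}$. Since $\rho_1$ is bounded, Lemma~\ref{lem:dual} yields
\[
\|(F_1-F_2)(t)\|_{H^{-1}}^2\lesssim\big(1+t^2\|u_2(t)\|_{H^2}^2\big)H(t).
\]
Integrating \eqref{energy}, we arrive at
\begin{equation}\label{final}
H(t)\lesssim\|w(0)\|_2^2+\int_0^t\big(1+\|\nabla u_2(s)\|_2^2+s^2\|u_2(s)\|_{H^2}^2\big)H(s)\,\dd s .
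\end{equation}
The coefficient is integrable by Lemma~\ref{lem:fluid}(b), and $w(0)=0$. Gronwall's lemma gives $u_1=u_2$ on $[0,T]$, and then $f_1=f_2$ by \eqref{claim}. As $T$ is arbitrary, uniqueness is proved. \qed

\section{Comments and perspectives}\label{sec:comments}

The equality $u_1(0)=u_2(0)$ was used only after \eqref{final}. For two weak solutions with the same admissible $f_0$, we have therefore also proved the Lipschitz estimate
\[
\max_{0\le t\le T}\|u_1(t)-u_2(t)\|_2\lesssim\|u_1(0)-u_2(0)\|_2 .
\]

Assumption \eqref{adm} serves to bound $\rho_f$ and $j_f$, and to provide the weight $\mu$ in Step~2. Our argument does not decide whether uniqueness holds under \eqref{data} alone.

\appendix

\section{Existence of weak solutions}\label{app}

We assume only \eqref{data}. We use a Galerkin scheme for the fluid and solve the kinetic equation exactly; a scheme of this kind also appears in \cite{Li}.

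\medskip\noindent\textbf{Approximate solutions.}
Choose $e_1,e_2,\dots\in\mathscr D_\dv$, orthonormal in $L^2$, whose span is dense in $H^1_\dv$. Let $\mathcal V_n$ be the span of $e_1,\dots,e_n$, and let $\mathcal H:=L^2(f_0\,\dd x\,\dd v;\R^2)$. For $(u_n,Y,V)\in\mathcal V_n\times\mathcal H\times\mathcal H$ and $X:=x+Y$, consider the system
\begin{gather*}
\dot Y=V,\qquad\dot V=u_n(X)-V,\\
\int_\Omega\big(\dot u_n\cdot e+\nabla u_n:\nabla e+(u_n\cdot\nabla u_n)\cdot e\big)=\iint f_0\,(V-u_n(X))\cdot e(X)\qquad\text{for all }e\in\mathcal V_n .
\end{gather*}
Initially $Y=0$, $V=v$, and $u_n$ is the $L^2$ projection of $u_0$ on $\mathcal V_n$. The $e_k$ are bounded and Lipschitz, and $f_0$ has finite mass. So this is an ordinary differential equation in a Hilbert space, with a right-hand side that is Lipschitz on bounded sets. The choice $e=u_n$ gives
\[
\frac12\frac{\dd}{\dd t}\big(\|u_n\|_2^2+\|V\|_{\mathcal H}^2\big)+\|\nabla u_n\|_2^2+\|V-u_n(X)\|_{\mathcal H}^2=0,
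\]
and the solution is therefore global. By uniqueness for the first two equations, $(X,V)$ coincides $f_0$-a.e.\ with the characteristics of the regular field $u_n$ issued from time $0$. Hence $f_n:=f^{u_n}$, defined by \eqref{rep}, satisfies $M_2f_n=\|V\|_{\mathcal H}^2$, and the right-hand side of the third equation equals $\int_\Omega(j_{f_n}-\rho_{f_n}u_n)\cdot e$.

\medskip\noindent\textbf{Compactness.}
For each $T$, the sequence $(u_n)$ is bounded in $E_T$, $(f_n)$ is bounded in $L^\infty_T(L^1\cap L^\infty)$, and $(M_2f_n)$ is bounded. By \eqref{interp}, $(\rho_{f_n})$ and $(j_{f_n})$ are bounded in $L^\infty_TL^2$ and $L^\infty_TL^{4/3}$ respectively. The equation then shows that, for each $k$, the functions $t\mapsto\int_\Omega u_n\cdot e_k$, $n\ge k$, are bounded in $H^1(0,T)$.

By Ascoli's theorem and a diagonal extraction, we may assume that $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\ge0$, and that $f_n\rightharpoonup f$ weakly-$\star$ on bounded time intervals. The limits inherit the above bounds, and $u(0)=u_0$. For fixed $\ep$, $u_n^\ep\to u^\ep$ pointwise and boundedly. Moreover $\|u_n-u_n^\ep\|_{L^2_TL^2}\le C\ep$ uniformly in $n$, and likewise for $u$. Thus $u_n\to u$ strongly in $L^2_TL^2_\loc$. Finally, the bound on $M_2f_n$ controls large velocities, so that $\rho_{f_n}\rightharpoonup\rho_f$ in $L^2_TL^2$ and $j_{f_n}\rightharpoonup j_f$ in $L^2_TL^{4/3}$.

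\medskip\noindent\textbf{Passage to the limit.}
Each of $f_nu_n$, $\rho_{f_n}u_n$ and $u_n\otimes u_n$ is the product of a weakly and a strongly convergent sequence in $L^2_\loc$. So $f$ solves \eqref{V} with datum $f_0$, and \eqref{NS} holds when tested against each $e_k$. Since $\Delta u-u\cdot\nabla u+j_f-\rho_fu$ belongs to $L^2_TH^{-1}$, density shows that $\partial_tu\in L^2_TH^{-1}_\dv$ and that \eqref{NS} holds against all the test fields of Definition~\ref{def:sol}. Hence $(u,f)$ is a weak solution. \qed

\end{document}
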